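\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pf}{\noindent{\bf Proof:} }
\newcommand{\Rk}{\noindent{\bf Remark} }
\newcommand{\qed}{\hspace*{\fill}\rule{3mm}{3mm}\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{Ex}[theo]{Example}
\newtheorem{ques}[theo]{Question}

\begin{document}
\title{Ends of Manifolds with Asymptotically Nonnegative Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Tam proved that a complete $n$-manifold with $\Ric\ge -k(r)$, where $k$ is nonincreasing, has finitely many ends if $\int^\infty r^{n-1}k\,dr<\infty$. For sectional curvature Abresch needed only $\int^\infty rk\,dr<\infty$. We show that the condition of Li and Tam cannot be weakened at all: for every $n\ge3$ and every such $k$ with $\int^\infty r^{n-1}k\,dr=\infty$ there is an example with infinitely many ends. In particular, asymptotically nonnegative Ricci curvature does not imply finitely many ends. The same integral is the threshold for finite dimensionality of the space of harmonic functions of finite energy, also for the Bakry-Emery tensor with bounded potential.
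\end{abstract}

\section{Introduction}

This paper is about complete connected Riemannian manifolds $(M^n,g)$, $n\ge3$, which satisfy
\begin{equation}\label{lower}
\Ric\ge -k(r)\,g .
\end{equation}
Here $r$ is the distance from a point $o$, and $k:[0,\infty)\to[0,\infty)$ is continuous and nonincreasing. The Ricci curvature is called asymptotically nonnegative if (\ref{lower}) holds with $\int_0^\infty rk\,dr<\infty$.

When $k=0$ the splitting theorem of Cheeger and Gromoll \cite{CG} shows that $M$ has at most two ends. Abresch \cite{Ab} proved that there are finitely many ends if the \emph{sectional} curvature is at least $-k(r)$ and $\int_0^\infty rk\,dr<\infty$. For Ricci curvature, Cai \cite{Cai} and Liu \cite{Liu} proved finiteness when $k$ has compact support. Li and Tam \cite{LT} proved it under (\ref{lower}) whenever
\begin{equation}\label{LT}
\int_0^\infty r^{n-1}k(r)\,dr<\infty .
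\end{equation}
Volume comparison at $o$ needs only the condition of Abresch, and so one asks whether asymptotically nonnegative Ricci curvature already forces finitely many ends. As far as we know this has remained open. We show that the answer is no, and that (\ref{LT}) is exactly the right condition.

\begin{theo}[Infinitely Many Ends]\label{main}
Let $n\ge3$ and suppose that $\int_0^\infty r^{n-1}k\,dr=\infty$. Then there is a complete simply connected manifold $M^n$ which satisfies (\ref{lower}) and has infinitely many ends. Infinitely many of these are isometric to ends of cones over positively curved spheres.
\end{theo}

For instance, the bound $\Ric\ge-(1+r)^{-\alpha}$ forces finitely many ends if and only if $\alpha>n$. For sectional curvature $\alpha>2$ is enough.

Our construction can be compared with the work of Wei and Wylie \cite{WW} on the Bakry-Emery tensor $\Ric_f=\Ric+\Hess f$. Along a geodesic $\Hess f$ is the total derivative $f''$. They remove it from the Riccati inequality by integrating by parts twice, so that comparison theorems need only a bound on $f$. Thus a bounded $f$ cannot create curvature along a line, but it can move curvature along the line at no cost. A similar effect appears in our construction, as one sees from the formula
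\begin{equation}\label{BE}
\Ric\big(e^{-2f/(n-2)}g\big)=\Ric_f+\frac1{n-2}\big(df\otimes df+(\Delta_ff)\,g\big),
\end{equation}
where $\Delta_f=\Delta-\nabla f\cdot\nabla$. On a product $\R\times P$ with $\Ric_P>0$, only the direction $\partial_x$ of the lines needs attention. In that direction the linear part of (\ref{BE}) is $\frac1{n-2}\big((n-1)f_{xx}+\Delta_Pf\big)$. The first term moves curvature along the lines and the second moves it between them. Together they form an $n$-dimensional Laplacian. Positive curvature created near one point can therefore be paid for arbitrarily far away, at the rate $r^{n-1}dr$. We use this positive curvature to attach the product to a thin neck, which turns one end into two.

The integration by parts of Wei and Wylie gives a result in the positive direction.

\begin{theo}[Finiteness]\label{finite}
Suppose that $n\ge3$, $f$ is smooth and bounded, $\Ric_f\ge-k(r)g$, and (\ref{LT}) holds. Then the solutions of $\Delta_fu=0$ with $\int_M|\nabla u|^2e^{-f}<\infty$ form a finite dimensional space.
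\end{theo}

\begin{coro}[Sharp Decay]\label{equiv}
For $n\ge3$ each of the following is equivalent to (\ref{LT}).

a) Every complete $M^n$ satisfying (\ref{lower}) has finitely many ends.

b) On every complete $M^n$ satisfying (\ref{lower}), the bounded harmonic functions of finite energy form a finite dimensional space.

c) The conclusion of Theorem \ref{finite} holds for every complete $M^n$ and every bounded $f$ with $\Ric_f\ge-k(r)g$.
\end{coro}

\Rk {\bf 1} For constant $f$, the finiteness results go back to Li and Tam \cite{LT}. For ends of weighted manifolds with $\Ric_f\ge0$ outside a compact set, see Wu \cite{Wu}. The main new point here is the necessity of (\ref{LT}).

\Rk {\bf 2} Several of our tools are borrowed. Kasue and Washio \cite{KW} found metrics of nonnegative Ricci curvature which do not split although their asymptotic cone does. Section \ref{product} gives examples of this kind for which the return to an exact product is controlled. Conformal deformation to positive Ricci curvature goes back to Ehrlich \cite{Eh}. Our necks use the slow variation of cross sections of Perelman \cite{Pe} and Colding-Naber \cite{CN}, and we use Perelman's gluing lemma.

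\medskip
Section \ref{comparison} contains the mean curvature comparison and the proof of Theorem \ref{finite}. Section \ref{product} deforms the product $\R\times P$ and Section \ref{necks} builds the necks. In Section \ref{branch} we put these together and prove Theorem \ref{main} and Corollary \ref{equiv}. The last section has examples and questions.

\section{Mean Curvature Comparison}\label{comparison}

We first show how the weight $r^{n-1}$ enters. Write $d\mu=e^{-f}dvol=\mathcal A_f\,dr\,d\theta$ in polar coordinates at $o$. Let $m$ be the mean curvature of the geodesic spheres, so that $m_f=m-\partial_rf=\partial_r\log\mathcal A_f$.

\begin{lem}\label{density}
Suppose $|f|\le K$, $\Ric_f\ge-k(r)g$ and $I=\int_0^\infty rk\,dr<\infty$. Then along any minimal geodesic from $o$, for $0<s<t$ before the cut point,
\[
\mathcal A_f(t)\le e^{4K+I}\,(t/s)^{n-1}\mathcal A_f(s).
\]
\end{lem}

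\Pf We follow \cite{WW}. The Riccati inequality $m'\le-\frac{m^2}{n-1}-\Ric(\partial_r,\partial_r)$ gives
\[
(r^2m)'\le n-1-r^2\Ric(\partial_r,\partial_r)\le n-1+r^2k+r^2f''.
\]
Integrate, and integrate the last term by parts twice. With $\bar f(r)=\frac1r\int_0^rf$ this gives
\[
m_f\le\frac{n-1}r+\frac1{r^2}\int_0^rt^2k(t)\,dt-2\bar f\,'.
\]
The last term is the derivative of a bounded function, as observed by Yang \cite{Ya}, and the middle term has integral $I$ over $(0,\infty)$. Now integrate from $s$ to $t$. \qed

\noindent{\bf Proof of Theorem \ref{finite}}: Write $B_R=B(o,R)$, and let $\phi$ be a Lipschitz function vanishing on $B_R$. Along a minimal geodesic from $o$, the Cauchy-Schwarz inequality and Lemma \ref{density} give, for $t>R$,
\[
\phi(t)^2\mathcal A_f(t)\le\int_R^t\frac{\mathcal A_f(t)}{\mathcal A_f(s)}\,ds\int_R^t(\phi')^2\mathcal A_f\,ds
\le C_0R^{2-n}t^{n-1}\int_R^t(\phi')^2\mathcal A_f\,ds,
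\]
where $C_0=e^{4K+I}/(n-2)$. Hence for any $w\ge0$,
\begin{equation}\label{hardy}
\int_Mw(r)\phi^2\,d\mu\le C_0R^{2-n}\Big(\int_R^\infty t^{n-1}w\,dt\Big)\int_M|\nabla\phi|^2d\mu .
\end{equation}
By (\ref{LT}) we can fix $R$ so that the constant in (\ref{hardy}) is at most $\frac12$ when $w=k$.

The rest is a standard argument, compare \cite{LW}. Let $\Delta_fu=0$ and suppose $v=|\nabla u|\in L^2(\mu)$. The Bochner formula gives $\frac12\Delta_fv^2\ge|\nabla v|^2-kv^2$. So for compactly supported Lipschitz $\chi$,
\[
\int|\nabla(\chi v)|^2d\mu\le\int k\chi^2v^2d\mu+\int|\nabla\chi|^2v^2d\mu .
\]
Take $\chi=0$ on $B_R$ and outside $B_{T+1}$, and $\chi=1$ on $B_T\setminus B_{R+1}$, with $|\nabla\chi|\le1$. By (\ref{hardy}) the first term on the right can be absorbed. Apply (\ref{hardy}) again, with $w$ the characteristic function of $[R,S]$, and let $T\to\infty$. For every $S>R+1$ we obtain
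\[
\int_{B_S}|\nabla u|^2d\mu\le C(S)\int_{B_{R+1}}|\nabla u|^2d\mu,
\]
with $C(S)$ independent of $u$. Thus $\|\nabla u\|_{L^2(B_{R+1})}$ is a norm on our space modulo constants. By the case $S=R+2$ and interior elliptic estimates, its unit ball is totally bounded. So the space is finite dimensional. \qed

\section{Conformal Deformation of a Product}\label{product}

In this section $c$ and $C$ are positive constants which depend only on $n$ and may change from line to line. In particular they never depend on the parameter $\tau$, which makes the manifold thin. Put $q=n-2$.

For $0<\eta\le b\le\frac18$ and $0<\tau\le1$ define
\[
\omega(y)=(1+y^2)^{-1/4}\Big(\frac{by^2}{1+y^2}+\frac{\eta y^2}{\tau^2+y^2}\Big),\qquad
F(y)=y\exp\Big(-\int_0^y\frac{\omega(v)}v\,dv\Big).
\]
Then $F$ is smooth and odd with $F'(0)=1$, so $g_P=dy^2+F(y)^2g_{S^q}$ is a smooth complete metric on $P=\R^{n-1}$. We have $F\le y$, and for fixed $b,\eta$ we have $F\to0$ pointwise as $\tau\to0$. Also
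\begin{equation}\label{omega}
\frac{yF'}F=1-\omega,\qquad 0\le\omega\le2b(1+y^2)^{-1/4},\qquad\omega\le y^2+\eta .
\end{equation}
Since $y\omega'\ge-\omega/2$ and $\omega\le\frac14$,
\[
-\frac{y^2F''}F=\omega(1-\omega)+y\omega'\ge\frac\omega4 .
\]
In particular $0<F'\le1$. The eigenvalues of $\Ric_P$ are $-qF''/F$ and $-F''/F+(q-1)(1-F'^2)/F^2$. Therefore
\begin{equation}\label{ricP}
\Ric_P\ge-\frac{F''}F\ge\frac b4(1+y^2)^{-5/4}.
\end{equation}

Let $g_0=dx^2+g_P$ on $\R\times P$, and put $\rho=\sqrt{x^2+y^2}$. Norms and derivatives below refer to $g_0$. With $f=-(n-2)\varphi$, formula (\ref{BE}) reads $\Ric(e^{2\varphi}g_0)=\Ric(g_0)+B(\varphi)$, where
\begin{equation}\label{B}
B(\varphi)=-(n-2)\Hess\varphi-(\Delta\varphi)g_0+(n-2)\big(d\varphi\otimes d\varphi-|d\varphi|^2g_0\big).
\end{equation}
In the direction of the lines,
\begin{equation}\label{Bxx}
B(\varphi)(\partial_x,\partial_x)\ge-\mathcal L\varphi-(n-2)|d\varphi|^2,\qquad\mathcal L=(n-1)\partial_x^2+\Delta_P .
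\end{equation}
We need a function which plays the role of the squared distance for $\mathcal L$.

\begin{lem}\label{z}
For $b\le c$ there is a smooth function $z=1+\frac{x^2}{n-1}+\psi(y)$ on $\R\times P$ with $y^2\le\psi\le2y^2$, $\psi'\ge0$, $|dz|\le C\rho$, $|\Hess z|\le C$, and
\[
\mathcal Lz=2n,\qquad(n-1)z_x^2+z_y^2=4(z-1)+E,\qquad|E|\le Cb\,z^{3/4}.
\]
\end{lem}

\Pf Let $\psi$ be the smooth radial solution of $\Delta_P\psi=2(n-1)$ with $\psi(0)=0$, and write $\psi'=2y(1+u)$. By (\ref{omega}) the equation becomes $(yF^qu)'=q\omega F^q$. As $F$ is increasing,
\[
0\le u\le\frac qy\int_0^y\omega\le Cb(1+y^2)^{-1/4}.
\]
For small $b$ we have $u\le1$, which gives the bounds on $\psi$ and $dz$. The eigenvalues of $\Hess\psi$ are $2(1-\omega)(1+u)$ and $2(n-1)-2q(1-\omega)(1+u)$, so they are bounded. Finally $E=\psi'^2-4\psi$. Both $\psi'^2-4y^2$ and $\psi-y^2$ lie between $0$ and $Cb\,y^2(1+y^2)^{-1/4}\le Cb\,z^{3/4}$. \qed

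Define $\Psi_0$ on $[1,\infty)$ by $\Psi_0(1)=0$ and $\Psi_0'=-2z^{-n/2}+z^{-n/2-1/4}$. Then
\[
0<\Psi_0''\le nz^{-n/2-1},\qquad2n\Psi_0'+4z\Psi_0''=-z^{-n/2-1/4}.
\]
By Lemma \ref{z}, $\mathcal L(\Psi_0(z))=-z^{-n/2-1/4}+(E-4)\Psi_0''$. We now fix $b=b(n)$ so small that
\begin{equation}\label{super}
\mathcal L(\Psi_0(z))\le-\tfrac12z^{-n/2-1/4}.
\end{equation}

Call a smooth nonincreasing function $\zeta:[1,\infty)\to[0,1]$ \emph{admissible} if $\zeta=1$ on $[1,4]$ and $z|\zeta'|\le1$. For such $\zeta$ define $\Psi$ by $\Psi(1)=0$ and $\Psi'=\zeta\Psi_0'$. Since $n>2$, we have $|\Psi|\le C$. The next lemma shows what it costs to cut off the deformation.

\begin{lem}\label{cost}
There is $t=t(n)\in(0,1)$ such that for every admissible $\zeta$,
\[
\Ric\big(e^{2t\Psi(z)}g_0\big)\ge\big(c\,\zeta z^{-n/2-1/4}-C|\zeta'|z^{1-n/2}\big)g_0 .
\]
\end{lem}

\Pf Let $\varphi=t\Psi(z)$ and $B=B(\varphi)$. Lemma \ref{z} and (\ref{super}) give
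\begin{align*}
-\mathcal L\varphi&\ge\tfrac t2\zeta z^{-n/2-1/4}-Ct|\zeta'|z^{1-n/2},\\
|d\varphi|^2&\le Ct^2\zeta z^{1-n},\\
|B|&\le\beta:=Ct(\zeta+z|\zeta'|)z^{-n/2}.
\end{align*}
By (\ref{ricP}), $\Ric_P\ge\kappa:=\frac b4z^{-5/4}$. As $n/2>5/4$, we have $\beta\le\kappa/2$ for small $t$. So for $V=\alpha\partial_x+W$ with $W$ tangent to $P$,
\begin{align*}
\Ric(e^{2\varphi}g_0)(V,V)&\ge\alpha^2B(\partial_x,\partial_x)-2\beta|\alpha||W|+\frac\kappa2|W|^2\\
&\ge\alpha^2\Big(B(\partial_x,\partial_x)-\frac{4\beta^2}\kappa\Big)+\frac\kappa4|W|^2 .
\end{align*}
Since $n\ge3$, we have $\frac54-n\le-\frac n2-\frac14$. Using also $\zeta+z|\zeta'|\le2$, we get
\[
|d\varphi|^2+\frac{\beta^2}\kappa\le Ct^2\big(\zeta z^{-n/2-1/4}+|\zeta'|z^{1-n/2}\big).
\]
Thus, by (\ref{Bxx}), for small $t$ the coefficient of $\alpha^2$ is at least $\frac t4\zeta z^{-n/2-1/4}-C|\zeta'|z^{1-n/2}$. Finally $\kappa/4\ge cz^{-n/2-1/4}$. \qed

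We now spend some of the positive curvature on a boundary to which a neck can be attached.

\begin{prop}\label{model}
There are $a\in(0,\frac12)$, $\rho_0\in(0,\frac14)$ and $\eta\in(0,b]$, depending only on $n$, with the following property. For each $\tau\in(0,1]$ and each admissible $\zeta$, there is a metric $\hat g=e^{2\varphi}g_0$ on $X=\{\rho\ge\rho_0\}\subset\R\times P$ such that:

a) On $\{\rho\le1\}$ the metric $\hat g$ is independent of $\zeta$ and has $\Ric>0$.

b) On $\{\rho\ge1\}$ the function $\varphi-t\Psi(z)$ is constant, $|\varphi|\le C$, and
\[
\Ric(\hat g)\ge-C|\zeta'|z^{1-n/2}\hat g .
\]

c) The principal curvatures of $\partial X$, for the normal pointing into $X$, are at most $1-a/2$. The sign convention is that they are positive for the exterior of a Euclidean ball.

d) The metric $h_\tau$ induced on $\partial X$ is joined to a round metric by a smooth path of metrics with constant volume and sectional curvature $>1$. Moreover $\vol(h_\tau)\to0$ as $\tau\to0$.
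\end{prop}

\Pf Put $\eta=\rho_0^2$, where $a$ and $\rho_0\le\sqrt b$ will be chosen below. Fix smooth cutoff functions with $\chi=0$ on $[0,\frac32]$, $\chi=1$ on $[2,\infty)$, $\xi=1$ on $[0,\frac12]$ and $\xi=0$ on $[1,\infty)$. Let
\[
\varphi_1=\chi(\rho/\rho_0)\,t\Psi(z),\qquad\varphi_2=-a\,\xi(\rho)(\log\rho+\rho).
\]
We take $\varphi=\varphi_1+\varphi_2$, plus a constant to be chosen at the end. Then b) follows from Lemma \ref{cost}. On $\{\rho\le1\}$ we have $z\le3$, so $\zeta$ plays no role there.

\emph{Part a).} Let $\rho_0\le\rho\le1$. By (\ref{omega}), $\omega\le2\rho^2$, and
\begin{equation}\label{hessrho}
\Hess\rho=\frac1\rho\big(g_0-d\rho^2-\omega F^2g_{S^q}\big).
\end{equation}
Consider a function $\sigma(\rho)$. By (\ref{B}) and (\ref{hessrho}), up to an error of norm at most $C\omega|\sigma'|/\rho$, the tensor $B(\sigma)$ has the eigenvalues
\[
-(n-1)\Big(\sigma''+\frac{\sigma'}\rho\Big)\qquad\mbox{and}\qquad-\sigma''-(2n-3)\frac{\sigma'}\rho-(n-2)\sigma'^2
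\]
in the radial and tangential directions. For $\sigma=-a(\log\rho+\rho)$ the first equals $(n-1)a/\rho$. The second is at least $(2n-3)a/\rho$, because $a(1+\rho)^2\le2$. The error is at most $Ca$. On $\{\frac12\le\rho\le1\}$ we have $|B(\varphi_2)|\le Ca$. Hence on the whole region,
\[
B(\varphi_2)\ge(2a/\rho-Ca)g_0,\qquad|d\varphi_2|\le Ca/\rho .
\]
Since $|\Psi(z)|\le C\rho^2$, we have $|d\varphi_1|\le C\rho$ and $|\Hess\varphi_1|\le C$, with $C$ independent of $\rho_0$. The cross term in $B(\varphi_1+\varphi_2)$ therefore has norm at most $Ca$, and
\[
\Ric(\hat g)\ge\Ric(e^{2\varphi_1}g_0)+(2a/\rho-Ca)g_0 .
\]
For $2\rho_0\le\rho\le1$ the right side is at least $(c-Ca)g_0$, by Lemma \ref{cost}. Fix $a$ so that this is positive. For $\rho_0\le\rho\le2\rho_0$ it is at least $(a/\rho_0-C)g_0$. Fix $\rho_0$ so that this is positive and $2\rho_0^2\le a/2$. This proves a).

\emph{Part c).} Near $\partial X$ the function $\varphi$ depends only on $\rho$, and $\varphi'(\rho_0)\le-a/\rho_0$. Choose the additive constant so that $e^{\varphi(\rho_0)}\rho_0=1-a/2$. By (\ref{hessrho}) the principal curvatures are at most
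\[
e^{-\varphi(\rho_0)}\Big(\frac1{\rho_0}+\varphi'(\rho_0)\Big)\le\frac{1-a}{1-a/2}\le1-\frac a2 .
\]

\emph{Part d).} Write $x=\rho_0\cos\vartheta$ and $y=\rho_0\sin\vartheta$ on $\partial X$. Then
\[
h_\tau=(1-a/2)^2\big(d\vartheta^2+G^2g_{S^q}\big),\qquad G(\vartheta)=F(\rho_0\sin\vartheta)/\rho_0\le\sin\vartheta .
\]
Since $G\to0$ pointwise as $\tau\to0$, we get $\vol(h_\tau)\to0$. Also
\[
-\frac{G''}G=-\rho_0^2\cos^2\vartheta\,\frac{F''}F+1-\omega\ge1-\frac a2 .
\]
For $0\le\sigma\le1$ let $G_\sigma=(1-\sigma)G+\sigma\sin\vartheta$. It satisfies $G_\sigma''+(1-a/2)G_\sigma\le0$, is symmetric about $\pi/2$, and increases on $[0,\pi/2]$. So $G_\sigma'^2+(1-a/2)G_\sigma^2\le1$. These two inequalities say that $d\vartheta^2+G_\sigma^2g_{S^q}$ has sectional curvature at least $1-a/2$. Hence $(1-a/2)^2(d\vartheta^2+G_\sigma^2g_{S^q})$ has sectional curvature $>1$. Its volume is at least $\vol(h_\tau)$, because $G_\sigma\ge G$. Scaling it down to volume $\vol(h_\tau)$ does not decrease the curvature, and gives the required path. \qed

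\section{Necks}\label{necks}

The first lemma opens a cylinder into a thin cone, using very little negative curvature.

\begin{lem}\label{open}
Let $(N^{n-1},h)$ be closed and let $\delta>0$ be such that $\Ric(\delta^2h)\ge(n-2)\delta^2h$. Then there is a metric on $[0,\infty)\times N$ which equals $ds^2+h$ near $s=0$, has $\Ric\ge-2(n-1)\delta$ for $s\le1$, and for $s\ge1$ is an end of the cone over $\delta^2h$, with $\Ric\ge0$. Its $s$-curves are unit speed geodesics.
\end{lem}

\Pf Take $ds^2+A(s)^2\delta^2h$, where $A=1/\delta$ near $0$, $0\le A''\le2$, and $A'=1$ for $s\ge1$. The radial Ricci curvature is $-(n-1)A''/A$. The others are at least $(n-2)(1-A'^2)/A^2-A''/A$. \qed

The second changes the cross section of a cone.

\begin{lem}\label{neck}
Let $h_\sigma$, $0\le\sigma\le1$, be a smooth path of metrics on a closed connected manifold $N^{n-1}$, with constant volume and $\Ric(h_\sigma)>(n-2)h_\sigma$. Given $s_1>0$ and $0<\epsilon<\frac12$, there is a metric with $\Ric\ge0$ on some $[s_1,s_2]\times N$ such that:

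a) Near $s_1$ it is $ds^2+s^2h_0$.

b) Near $s_2$ it has $\Ric>0$. For some $\Lambda>0$ the boundary $\{s=s_2\}$ is isometric to $\Lambda^2h_1$, and all its principal curvatures equal $(1-\epsilon)/\Lambda$.
\end{lem}

\Pf By Moser's theorem \cite{Mo} we may pull back by an isotopy and assume that the volume form of $h_\sigma$ is independent of $\sigma$. Then $T=\frac12h_\sigma^{-1}\partial_\sigma h_\sigma$ is trace free.

Fix smooth nondecreasing functions $\sigma_0,\chi:[0,1]\to[0,1]$. We require $\sigma_0=0$ on $[0,\frac13]$ and $\sigma_0=1$ on $[\frac23,1]$. We also require $\chi=0$ near $0$, $\chi'>0$ on $[\frac14,1]$ and $\chi(1)=1$. For large $L$ put $s_2=s_1e^L$ and $\ell=L^{-1}\log(s/s_1)$, and consider
\[
ds^2+A(s)^2h_{\sigma(s)},\qquad\sigma(s)=\sigma_0(\ell),\qquad A'=1-\epsilon\chi(\ell),\qquad A(s_1)=s_1 .
\]
Then $s/2\le A\le s$, $0<A'\le1$ and $A''\le0$. Where $\ell\notin[\frac13,\frac23]$ this is a warped product with $\Ric\ge0$, and $\Ric>0$ near $s_2$. Parts a) and b) hold with $\Lambda=A(s_2)$.

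Now let $\ell\in[\frac13,\frac23]$. In this paragraph $c,C>0$ may depend on the path and on $\epsilon$, but not on $L$. We have $-A''\ge c/(Ls)$ and $s|\sigma'|+s^2|\sigma''|\le C/L$. The slices have shape operator $S=(A'/A)\mathrm{Id}+\sigma'T$, with $\tr S=(n-1)A'/A$. For a unit vector $e$ tangent to a slice, the Riccati, Codazzi and Gauss equations give
\begin{align*}
\Ric(\partial_s,\partial_s)&=-(n-1)\frac{A''}A-\sigma'^2\,\tr T^2\ge\Big(\frac cL-\frac C{L^2}\Big)\frac1{s^2},\\
|\Ric(\partial_s,e)|&=|(\mathrm{div}\,S-d\,\tr S)(e)|\le\frac C{Ls^2},\\
\Ric(e,e)&=\Ric_{\mathrm{slice}}(e,e)-\langle(\partial_sS+(\tr S)S)e,e\rangle\ge\Big(c-\frac CL\Big)\frac1{s^2}.
\end{align*}
The last line uses the strict inequality $\Ric(h_\sigma)>(n-2)h_\sigma$, together with $A'\le1$ and $A''\le0$. For large $L$ the product of the diagonal terms exceeds the square of the mixed term, so $\Ric>0$. \qed

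We also use the following result from \cite{Pe}. A detailed proof, which is local near the gluing hypersurface, is in \cite{BWW}.

\begin{lem}[Perelman]\label{glue}
Glue two Riemannian manifolds by an isometry of compact boundary components, near which both have $\Ric>0$. Suppose that the sum of the two second fundamental forms is positive definite, where outward normals are used and the boundary of a Euclidean ball is positive. Then the metric can be smoothed inside an arbitrarily small neighborhood of the gluing hypersurface, keeping $\Ric>0$ there.
\end{lem}

\section{Branching of Ends}\label{branch}

Assume now that $\int_0^\infty r^{n-1}k\,dr=\infty$. Since $k$ is nonincreasing, it is positive everywhere.

Let $\mathcal S$ be the class of smooth metrics $dy^2+G(y)^2g_{S^{n-2}}$, $0\le y\le L$, on $S^{n-1}$ for which $-G''/G>0$ everywhere, including the poles. These have positive sectional curvature. Interpolating $G$ linearly with $\frac L\pi\sin\frac{\pi y}L$ and rescaling joins any of them to a round metric, within $\mathcal S$ and with constant volume.

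Call a connected, metrically complete Riemannian manifold $W$ with boundary and base point $o$ \emph{good} if two conditions hold. First, $\Ric\ge-k(d_W(o,\cdot))$, where $d_W$ is the intrinsic distance. Second, every boundary component belongs to $\mathcal S$ and has a product collar. Enlarging $W$ does not increase distances, and $k$ is nonincreasing, so the curvature condition persists on the old part.

\begin{prop}[Branching]\label{pants}
Let $W$ be good and let $(N,h)$ be a boundary component. Either of the following can be attached along $N$ so that the result is good.

a) A copy of $[0,\infty)\times N$ which is eventually the end of a cone over a positively curved sphere.

b) A copy of $S^n$ with three open balls removed, whose two new boundary components are at distance at least $1$ from $W$.
\end{prop}

\Pf Let $D=\max_Nd_W(o,\cdot)$, and let $h^\sigma$ be a path in $\mathcal S$ of constant volume from $h$ to a round metric. Choose $\delta_0>0$ so that $2(n-1)\delta_0\le k(D+1)$ and all the metrics $\delta_0^2h^\sigma$ have sectional curvature $>1$. For any $\delta\le\delta_0$, attaching the metric of Lemma \ref{open} preserves the curvature condition. This proves a). For b) the order of the choices matters.

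\emph{Step 1: the neck.} By Proposition \ref{model} d) we can fix $\tau$ so that $\vol(h_\tau)=\vol(\delta^2h)$ for some $\delta\le\delta_0$. Attach the part $0\le s\le1$ of the metric of Lemma \ref{open} with this $\delta$. Both $\delta^2h$ and $h_\tau$ are joined to the round sphere of their common volume by paths with constant volume and sectional curvature $>1$. Concatenate the two paths, making them stationary near the junction. Then continue our metric by Lemma \ref{neck}, with $\epsilon=a/4$. The new boundary is isometric to $\Lambda^2h_\tau$ and has principal curvatures $(1-a/4)/\Lambda$.

\emph{Step 2: the product.} Attach $(X,\Lambda^2\hat g)$ from Proposition \ref{model}. The sum of the second fundamental forms is at least $a/(4\Lambda)$. So Lemma \ref{glue} smooths the metric, without changing it near $\{\rho\ge1\}$. Nothing done so far on the neck or on $\{\rho\le1\}$ depends on $\zeta$.

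\emph{Step 3: the cutoff.} Join a point of $\{\rho\ge1\}$ to $\{\rho=1\}$ by a radial segment in the $(x,y)$ half plane. The function $z$ is monotone on this segment, and $\rho^2\le(n-1)z$. So by Proposition \ref{model} b) there is a constant $C_1$, independent of $\zeta$, such that on $\{\rho\ge1\}$
\[
d(o,\cdot)\le C_1\sqrt z,\qquad\Ric\ge-C_1|\zeta'|z^{1-n/2}.
\]
Put $K(z)=C_1^{-1}z^{n/2}k(C_1\sqrt z)$. The curvature condition holds if $z|\zeta'|\le K(z)$. We claim that
\begin{equation}\label{diverge}
\int_4^\infty\min\{1,K(z)\}\,\frac{dz}z=\infty .
\end{equation}
The substitution $r=C_1\sqrt z$ and our hypothesis give $\int^\infty K\,dz/z=\infty$. This proves the claim if $K<1$ for all large $z$. Otherwise $K(z_j)\ge1$ for a sequence $z_j\to\infty$. Then $K\ge2^{-n/2}$ on $[z_j/2,z_j]$, because $k$ is nonincreasing, and the claim follows again.

By (\ref{diverge}) there is an admissible $\zeta$ with $z|\zeta'|\le K(z)$ which vanishes on some $[Z,\infty)$. Fix this $\zeta$. On $\{z\ge Z\}$ the metric is now a constant multiple of $dx^2+g_P$.

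\emph{Step 4: the two ends.} Choose $Y$ so that $\{z\le Z\}\subset\{|x|<Y,\ y<Y\}$. We close up $P$ beyond $y=Y$. Follow $F$ up to $y=Y+1$, and then follow the descending branch of $\lambda\sin((L-y)/\lambda)$ to its zero at $y=L$. Here $\lambda>F(Y+1)$, and $L$ is chosen so that the two graphs meet. Their corner is concave, so it can be smoothed while keeping the second derivative negative. With (\ref{ricP}), this gives a sphere $N'\in\mathcal S$ which contains the part $\{y\le Y\}$ of $P$.

Replace $P$ by $N'$ and keep only $|x|\le Y+1$. The added region has $\Ric\ge0$, and the curves used in Step 3 to reach $\{z\le Z\}$ are retained. The piece attached to $W$ is $[-Y-1,Y+1]\times N'$ with a ball removed and a collar added. Its two new boundary components are rescalings of $N'$ and have product collars. They are separated from $W$ by the region $0\le s\le1$ of Step 1. \qed

\noindent{\bf Proof of Theorem \ref{main}}: Let $W_0$ be an $n$-ball with center $o$ and a rotationally symmetric metric of nonnegative curvature which is a product near the boundary. It is good. Suppose $W_j$ is good and has one boundary component. Apply Proposition \ref{pants} b), and then apply part a) to one of the two new components. This gives a good manifold $W_{j+1}$ with one boundary component and one more conical end.

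Let $M=\bigcup_jW_j$. It satisfies (\ref{lower}). Since $d(W_j,M\setminus W_{j+1})\ge1$, every bounded set lies in some $W_j$, and so $M$ is complete. It has infinitely many conical ends. It is simply connected by van Kampen's theorem, since $n\ge3$. \qed

\noindent{\bf Proof of Corollary \ref{equiv}}: Condition (\ref{LT}) implies a) by \cite{LT} and c) by Theorem \ref{finite}, and c) implies b). If (\ref{LT}) fails, the manifold $M$ of Theorem \ref{main} violates a). It remains to see that it violates b), for which we use the usual construction from \cite{LT}.

Let $E_1,E_2,\dots$ be the conical ends. Let $\chi_i$ be a smooth function with values in $[0,1]$ which vanishes off $E_i$ and equals $1$ far out in $E_i$. Solve the Dirichlet problem with boundary values $\chi_i$ on an exhaustion of $M$. The solutions lie between $0$ and $1$ and have energy at most that of $\chi_i$. A subsequence converges to a bounded harmonic function $u_i$ of finite energy. On each cone the radial function $s^{2-n}$ is harmonic, and using it as a barrier shows that $u_i\to\delta_{ij}$ along $E_j$. So the $u_i$ are linearly independent. \qed

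\section{Examples and Remarks}

\begin{Ex}\label{power}
Take $k=(1+r)^{-n}$ in Theorem \ref{main}. Then $M$ has asymptotically nonnegative Ricci curvature. By Lemma \ref{density} with $f=0$, and since $M$ has a conical end, $cR^n\le\vol\,B(o,R)\le CR^n$ for $R\ge1$, with constants depending on $M$.
\end{Ex}

So Euclidean volume growth does not restore finiteness. In this example, for any $j$ and all large $R$, the sphere of radius $R$ about $o$ contains $j$ points at mutual distance at least $R$. Therefore the ball covering property of \cite{Liu} fails, the volume is not doubling, and no sequence of blow-downs converges to a proper metric space.

\begin{Ex}
If Proposition \ref{pants} b) is applied to every boundary component at every stage, the result is a complete manifold satisfying (\ref{lower}) whose space of ends is a Cantor set.
\end{Ex}

Each branching uses a thinner factor $P$, and we have no scale invariant control of the full curvature tensor. This leaves the following.

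\begin{ques}
For which $k$ does (\ref{lower}) force finitely many ends if one also assumes $|\mathrm{Rm}|\le C(1+r)^{-2}$?
\end{ques}

Finite energy harmonic functions detect only nonparabolic ends, so Theorem \ref{finite} does not count all the ends of a weighted manifold.

\begin{ques}
If $f$ is bounded, $\Ric_f\ge-k(r)g$ and (\ref{LT}) holds, does $M$ have finitely many ends?
\end{ques}

By Theorem \ref{main}, no weaker condition on $k$ could give a positive answer.

\end{document}
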